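\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Qab}{\mathbf Q^{ab}}
\newcommand{\cZ}{\mathcal Z_\infty}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Zeta values of rational cones through finite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper, we give a short and elementary proof of Terasoma's theorem on
zeta values of rational convex cones \cite{Te}. Such a value is an absolutely
convergent sum of terms
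$$
\frac{\chi(x)}{l_1(x)\cdots l_n(x)},
$$
where $x$ runs through the lattice points inside a rational cone, the $l_i$
are rational linear forms and $\chi$ is a character of finite order. The
theorem expresses it as a linear combination of cyclotomic multiple zeta
values with cyclotomic coefficients.

The plan is as follows. We state the theorem in Section~\ref{sec:def}. In
Section~\ref{sec:slice} we cut the cone into bounded slices $h(x)=t$ and show
that the sum over a slice is a combination of nested sums. This rests on one
alternative. If $h$ is a linear combination of the $l_i$, one denominator can
be traded for $t$. If it is not, the denominators are constant along a
direction transverse to the slices, and projecting along that direction lowers
the dimension. In Section~\ref{sec:limit} we find the asymptotic behaviour of
nested sums, and in Section~\ref{sec:main} we pass to the limit.

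The proof in \cite{Te} starts from an integral representation. It subdivides
the domain of integration by means of flags and derived sequences of linear
forms, reduces the integrals in several stages to multiple polylogarithms, and
ends with the theory of regularization. The proof below uses no integrals and
no polylogarithms. Every rearrangement is an identity between finite sums, and
we assume only calculus and the description of a polyhedral cone by linear
inequalities.

\section{Multiple harmonic sums and zeta values of cones}\label{sec:def}

In this section, we fix the notation and state the theorem. We write
$\mu_\infty$ for the group of all roots of unity, and $\Qab=\Q(\mu_\infty)$.

\begin{definition}
\begin{enumerate}
\item
A \emph{word} of depth $r\geq 0$ is a sequence
$w=((k_1,\omega_1),\dots,(k_r,\omega_r))$ of letters in $\Z\times\mu_\infty$.
Its \emph{excess} is $e(w)=\sum_i(k_i-1)$. For an integer $T\geq 1$ we put
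$$
S_w(T)=\sum_{\substack{0<t_1<\dots<t_r<T\\ t_i\in\Z}}
\frac{\omega_1^{t_1}\cdots\omega_r^{t_r}}{t_1^{k_1}\cdots t_r^{k_r}},
\qquad S_\emptyset(T)=1.
$$
\item
The word $w$ is \emph{admissible} if $r\geq 1$, all $k_i\geq 1$, and
$(k_r,\omega_r)\neq(1,1)$. In this case $\zeta(w)=\lim_{T\to\infty}S_w(T)$ is
a \emph{cyclotomic multiple zeta value}, of weight $\sum_i k_i$. The
$\Qab$-span of these values is denoted by $\cZ$.
\end{enumerate}
\end{definition}

As is well known, the series converges absolutely if $k_r\geq 2$, and by
partial summation in $t_r$ if $\omega_r\neq 1$. The substitution
$t_i=a_1+\dots+a_i$ turns it into the series of \cite[Definition 2.1]{Te}. We
do not adjoin the constant $1$ to $\cZ$.

\begin{definition}
A \emph{rational convex cone} is a set
$C=\R_{\geq0}\xi_1+\dots+\R_{\geq0}\xi_g$ with
$\xi_i\in\Z^m\setminus\{0\}$. Let $C^0$ be its relative interior, let
$l_1,\dots,l_n$ $(n\geq 1)$ be rational linear forms positive on $C^0$, and
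let $\chi\colon\Z^m\to\mu_\infty$ be a character. We put
\begin{equation}\label{eq:zeta}
\zeta_C(l_1,\dots,l_n,\chi)=\sum_{x\in C^0\cap\Z^m}
\frac{\chi(x)}{l_1(x)\cdots l_n(x)}.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{Te}}]\label{thm:main}
If the series \eqref{eq:zeta} converges absolutely, then its sum belongs to
$\cZ$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
The earlier work closest in method is the summation algorithm of Anzai and
Sumino \cite[\S2]{AS}, which also allows inhomogeneous denominators. The idea
of reaching nested sums by partial fractions and a shift that fixes all
denominators is found there. Their partial fractions create denominators that
may vanish, and their shifts leave boundary terms at infinity. They treat
these with auxiliary parameters and a hierarchy of cut-offs. Neither
difficulty occurs here, because we divide only by a positive form and the
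slices are bounded.
\item
The partial fraction identity \eqref{eq:pf} is classical. For the use of such
identities on sums of this type, see \cite{BZ} and \cite{GPZ}. The projection
in Section~\ref{sec:slice} is Fourier--Motzkin elimination. Congruence
conditions are removed by roots of unity, as in \cite{Te} and \cite{AS}. A
related generation theorem for Steinberg modules is proved in \cite{CRR}.
\item
The tools of Section~\ref{sec:limit} are standard. Expansions of $S_w$ with
complex coefficients are given in \cite[\S2]{MS}, and case (III) of
Proposition~\ref{prop:asym} is the harmonic regularization of \cite{IKZ} and
\cite{R}. We need to control the coefficients, so we give full proofs.
\end{enumerate}
\end{remark}

\section{First reduction, from slices of a cone to nested sums}
\label{sec:slice}

In this section, we compute the sum over one slice. We replace characters by a
class of functions that does not depend on the lattice.

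\begin{definition}
\begin{enumerate}
\item
A function $\phi\colon\R^m\to\Qab$ is \emph{periodic} if, for some integer
$N\geq1$, it vanishes outside $\frac1N\Z^m$ and is invariant under translation
by $N\Z^m$.
\item
A \emph{cell} is a non-empty subset $D$ of $\R^m$ defined by finitely many
conditions $l=0$ or $l>0$, where the $l$ are rational linear forms. A
\emph{height} on $D$ is a rational linear form $h$ that is positive on
$\overline D\setminus\{0\}$. The sets $\{x\in D\mid h(x)\leq t\}$ are then
bounded.
\item
For $d\in\Z$, let $\cN_d$ be the $\Qab$-span of the functions of a real
variable $t>0$ of the form
\begin{equation}\label{eq:nested}
\sum_{0<t_1<\dots<t_r=t}
\frac{\rho_1(t_1)\cdots\rho_r(t_r)}{t_1^{k_1}\cdots t_r^{k_r}},
\end{equation}
where $r\geq1$, the $\rho_i$ are periodic functions on $\R$, and the
$k_i\geq0$ are integers with $\sum_i(k_i-1)\geq d$.
\end{enumerate}
\end{definition}

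In this section the summation variables are real, and every sum has finitely
many non-zero terms. Periodicity is preserved by rational linear changes of
coordinates and by restriction to rational subspaces. A periodic function on
$\R^{m-1}\times\R$ is a combination of indicator functions of cosets of
$N\Z^m$, so it is a finite sum of products $\psi(y)\rho(t)$ of periodic
functions.

The spaces $\cN_d$ decrease as $d$ increases. If $F\in\cN_d$ and $\rho$ is
periodic, then by definition
\begin{equation}\label{eq:rules}
\frac{F(t)}{t}\in\cN_{d+1},\qquad
\rho(t)F(t)\in\cN_d,\qquad
\rho(t)\sum_{0<s<t}F(s)\in\cN_{d-1}.
\end{equation}

\begin{proposition}\label{prop:slice}
Let $D$ be a cell with a height $h$, let $l_1,\dots,l_n$ $(n\geq0)$ be
rational linear forms positive on $D$, and let $\phi$ be periodic. Then
$$
F(t)=\sum_{x\in D,\ h(x)=t}\frac{\phi(x)}{l_1(x)\cdots l_n(x)}\qquad(t>0)
$$
belongs to $\cN_{n-\dim D}$.
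\end{proposition}

\begin{proof}
We use induction on $\dim D$ and, in a fixed dimension, on $n$. If $\dim D=0$,
then $F=0$. Otherwise we replace $\R^m$ by the span of $D$. Then
$m=\dim D\geq1$, the cell $D$ is defined by strict inequalities, and $h\neq0$.

\smallskip\noindent
(I) Suppose that $h=\sum_j\lambda_jl_j$ with $\lambda_j\in\Q$. On the slice
$h=t$ we have
\begin{equation}\label{eq:pf}
\frac{1}{l_1\cdots l_n}=\frac1t\sum_{j=1}^n\frac{\lambda_j}{\prod_{i\neq j}l_i}.
\end{equation}
By induction on $n$, we get $tF(t)\in\cN_{n-1-m}$. Hence $F\in\cN_{n-m}$.

\smallskip\noindent
(II) Suppose that $h$ is not in the span of the $l_j$. Then there are rational
coordinates $(y,t)\in\R^{m-1}\times\R$ in which $h=t$ and every $l_j$ depends
only on $y$. By linearity we may assume that $\phi=\psi(y)\rho(t)$.

Write the inequalities defining $D$, together with $t>0$, in the form
$$
t>a_i(y),\qquad t<b_j(y),\qquad c_k(y)>0 .
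$$
Partition $\R^{m-1}$ into cells according to the signs ($+$, $0$ or $-$) of
the $c_k$ and of all differences between two of the forms $a_i,b_j$. On each
cell $E$, one of the $a_i$, say $a$, is largest, and one of the $b_j$, say
$b$, is smallest. We put $b=\infty$ if there is no $b_j$. Thus $D$ is a finite
disjoint union of pieces
$$
\{(y,t)\mid y\in E,\ a(y)<t<b(y)\},\qquad\text{with $a<b$ on $E$},
$$
and it suffices to treat one piece. The $l_j$ are positive on $E$. For
$y\in\overline E\setminus\{0\}$, the point $(y,a(y))$ lies in
$\overline D\setminus\{0\}$, so $b(y)\geq a(y)>0$. Therefore $a$ is a height
on $E$, and so is $b$ if it is finite.

If $0\in E$, then $E$ is a linear subspace with a height, so $E=\{0\}$. In
this case $n=0$ and $b=\infty$, and the piece contributes
$\psi(0)\rho(t)\in\cN_{-1}\subset\cN_{n-m}$ to $F(t)$.

If $0\notin E$, we put
$$
G_a(s)=\sum_{y\in E,\ a(y)=s}\frac{\psi(y)}{l_1(y)\cdots l_n(y)}
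$$
and define $G_b$ in the same way, with $G_\infty=0$. Since $\dim E\leq m-1$,
both functions lie in $\cN_{n-m+1}$ by induction. The points $y\in E$ with
$a(y)<t<b(y)$ are obtained from those with $a(y)<t$ by removing those with
$b(y)\leq t$. So the piece contributes
$$
\rho(t)\Big(\sum_{0<s<t}G_a(s)-\sum_{0<s\leq t}G_b(s)\Big),
$$
which lies in $\cN_{n-m}$ by \eqref{eq:rules}.
\end{proof}

\section{Second reduction, from nested sums to their limits}\label{sec:limit}

In this section, we study $S_w(T)$ as the integer $T$ tends to infinity. The
exponents in \eqref{eq:nested} may be zero, so we must allow sums that grow
like a power of $T$. We put $H=H(T)=\sum_{t=1}^{T-1}1/t$, and we write
$O^*(T^{-d})$ for a sequence that is $O(T^{-d}(\log T)^c)$ for some $c$.

\begin{definition}
A \emph{monomial} of order $(p,q)$ is a sequence $\omega^TT^pH^q$ with
$\omega\in\mu_\infty$, $p\in\Z$ and $q\in\Z_{\geq0}$. Orders are compared
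lexicographically. For $d\in\Z$, let $\cA_d$ be the space of sequences
$P+O^*(T^{-d})$, where $P$ is a finite linear combination of monomials with
coefficients in $\cZ$.
\end{definition}

The $\cA_d$ are $\Qab$-vector spaces, and they decrease as $d$ increases.
Multiplication by a monomial of order $(p,q)$ maps $\cA_d$ into $\cA_{d-p}$.

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item
If $u\in\cA_1$ converges, then its limit lies in $\cZ$.
\item
If $u\in\cA_{d+1}$, then $\sum_{t=1}^{T-1}u(t)$ is the sum of a complex
constant and an element of $\cA_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T$ run through the common multiples of the orders of the roots of
unity that occur in $P$. Then $u(T)=\sum c_{pq}T^pH^q+o(1)$ with
$c_{pq}\in\cZ$. Since $H\sim\log T$, convergence forces $c_{pq}=0$ for
$(p,q)>(0,0)$, and the limit is $c_{00}$.

(2) The partial sums of a sequence $O^*(T^{-d-1})$ are $c+O^*(T^{-d})$, where
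$c$ is the full sum if $d\geq1$ and $c=0$ otherwise. Put
$\Delta f(T)=f(T+1)-f(T)$. By telescoping, it is enough to write each monomial
as $\Delta f+O^*(T^{-d-1})$, with $f$ a $\Qab$-linear combination of
monomials. If $p<-d$, we take $f=0$. The remaining orders $(p,q)$ form a
well-ordered set, and we use induction on it. Substituting $H(T+1)=H+1/T$ and
expanding powers of $1+1/T$, we find
\begin{align*}
\Delta(\omega^TT^pH^q)&=(\omega-1)\,\omega^TT^pH^q+\cdots &&(\omega\neq1),\\
\Delta(T^{p+1}H^q)&=(p+1)\,T^pH^q+\cdots &&(p\neq-1),\\
\Delta(H^{q+1})&=(q+1)\,T^{-1}H^q+\cdots.
\end{align*}
Here the dots stand for a finite $\Qab$-linear combination of monomials of
lower order, plus $O^*(T^{-d-1})$. Every monomial is the leading term of one
of these three lines, up to a non-zero factor in $\Qab$. This completes the
induction.
\end{proof}

\begin{proposition}\label{prop:asym}
For every word $w$, we have $S_w\in\cA_{e(w)}$.
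\end{proposition}

\begin{proof}
We use induction on the depth $r$ and, for a fixed depth, on the number $\nu$
of consecutive letters $(1,1)$ at the end of $w$. For $r=0$ we have
$S_\emptyset=1=O^*(1)$. Let $r\geq1$, and let $v$ be $w$ without its last
letter.

\smallskip\noindent
(I) Suppose that $k_j\leq0$ for some $j$. The operator
$Q(t)\mapsto\omega_jQ(t+1)-Q(t)$ on $\Qab[t]$ preserves degrees if
$\omega_j\neq1$, and lowers them by exactly one if $\omega_j=1$. So it sends
some $Q$ of degree at most $1-k_j$ to $t^{-k_j}$. With $t_0=0$ and
$t_{r+1}=T$, we obtain
$$
\sum_{t_{j-1}<t_j<t_{j+1}}\omega_j^{t_j}t_j^{-k_j}
=\omega_j^{t_{j+1}}Q(t_{j+1})-\omega_j^{t_{j-1}+1}Q(t_{j-1}+1).
$$
This expresses $S_w$ as a $\Qab$-linear combination of sequences
$\omega^TT^pS_{w'}$ with $w'$ of depth $r-1$. Deleting the $j$-th letter
raises the excess by $1-k_j\geq\deg Q$, so each term has $e(w')-p\geq e(w)$.
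By induction, each term lies in $\cA_{e(w)}$.

\smallskip\noindent
(II) Suppose that $w$ is admissible, so that $e(w)\geq0$. We have
$$
S_w(T)=\sum_{t=1}^{T-1}\omega_r^t\,t^{-k_r}S_v(t),
$$
and by induction the summand lies in $\cA_{e(v)+k_r}=\cA_{e(w)+1}$. By
Lemma~\ref{lem:A}(2), $S_w=c+u$ with $c\in\mathbf C$ and $u\in\cA_{e(w)}$. If
$e(w)=0$, the constant $c$ is absorbed in the error term. If $e(w)\geq1$, then
$u$ converges and $c=\zeta(w)-\lim u$ lies in $\cZ$ by Lemma~\ref{lem:A}(1).
In both cases $S_w\in\cA_{e(w)}$.

\smallskip\noindent
(III) In the remaining case the last letter is $(1,1)$, so $\nu\geq1$ and
$e(v)=e(w)$. Expand $HS_v$ according to the position of the summation variable
of $H$ relative to $t_1<\dots<t_{r-1}$. Each of the last $\nu$ of the $r$ gaps
gives $S_w$. Every other gap gives a word of depth $r$ and excess $e(w)$ that
ends in exactly $\nu-1$ letters $(1,1)$. A coincidence with some $t_i$ gives a
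word of depth $r-1$ and excess $e(w)+1$. By induction, both $HS_v-\nu S_w$ and
$HS_v$ lie in $\cA_{e(w)}$. Hence so does $S_w$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We now combine Propositions~\ref{prop:slice} and~\ref{prop:asym}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $C^0$ is a cell with closure $C$, and $0\notin C^0$ since $l_1$ is
positive on it. Absolute convergence has two consequences.

First, $h=l_1+\dots+l_n$ is a height on $C^0$. Otherwise, since the $l_j$ are
non-negative on $C$, they would all vanish at some generator $\xi_i$. For
$x\in C^0\cap\Z^m$, the terms of \eqref{eq:zeta} at $x,x+\xi_i,x+2\xi_i,\dots$
would then have the same non-zero absolute value.

Second, $n>\dim C$. Indeed $l_j(x)=O(|x|)$, so the sum of $|x|^{-n}$ over
$C^0\cap\Z^m$ converges, while for large $R$ this set has $\gg R^{\dim C}$
points with $R\leq|x|<2R$.

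Apply Proposition~\ref{prop:slice} to $C^0$ and $h$, taking for $\phi$ the
extension of $\chi$ by zero. It gives $F\in\cN_1$. Write $F$ as a combination
of sums \eqref{eq:nested}, and choose one $N$ that serves for all the periodic
functions $\rho_i$ involved. Each function $t\mapsto\rho_i(t/N)$ is supported
on $\Z$ and has period $N^2$, so on $\Z$ it is a $\Qab$-linear combination of
functions $\omega^t$ with $\omega\in\mu_\infty$. Replacing every $t_i$ by
$t_i/N$, we obtain for all integers $T\geq1$
\begin{equation}\label{eq:exact}
\sum_{\substack{x\in C^0\cap\Z^m\\ h(x)<T/N}}
\frac{\chi(x)}{l_1(x)\cdots l_n(x)}
=\sum_{0<t<T/N}F(t)=\sum_w c_wS_w(T).
\end{equation}
The last sum is over finitely many words with $e(w)\geq1$, and the
$c_w\in\Qab$ do not depend on $T$. By Proposition~\ref{prop:asym}, the
sequence \eqref{eq:exact} lies in $\cA_1$. It converges to
$\zeta_C(l_1,\dots,l_n,\chi)$, which therefore lies in $\cZ$ by
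Lemma~\ref{lem:A}(1).
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:slice} produces only sums
\eqref{eq:nested} with $r\leq\dim D$ and $\sum_ik_i=n$. The proof of
Proposition~\ref{prop:asym} never increases the depth or $\sum_i\max(k_i,0)$.
Hence only values $\zeta(w)$ of depth at most $\dim C$ and weight at most $n$
are needed in Theorem~\ref{thm:main}.
\end{remark}

\begin{example}
Consider $\sum_{x_1,x_2\geq1}(x_1+x_2)^{-2}(2x_1+x_2)^{-1}$. Any height may be
used, and we take $t=2x_1+x_2$. With $y=x_1+x_2$, the cone is $y<t<2y$. The
two steps of Proposition~\ref{prop:slice} give, for integers $t\geq1$,
$$
F(t)=\frac1t\Big(\sum_{s=1}^{t-1}\frac1{s^2}
-\sum_{s=1}^{t}\frac{2(1+(-1)^s)}{s^2}\Big).
$$
Write $k$ and $\bar k$ for the letters $(k,1)$ and $(k,-1)$. By case (III) of
Proposition~\ref{prop:asym},
\begin{align*}
\sum_{t=1}^{T-1}F(t)&=-S_{2,1}-2S_{\bar2,1}-2S_3-2S_{\bar3}\\
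&=-H\,(S_2+2S_{\bar2})+S_{1,2}+2S_{1,\bar2}-S_3 .
\end{align*}
Since $S_2+2S_{\bar2}=O(1/T)$, the limit is
$\zeta(1,2)+2\zeta(1,\bar2)-\zeta(3)$. By the classical relations
$\zeta(1,2)=8\zeta(1,\bar2)=\zeta(3)$ this equals $\zeta(3)/4$, in agreement
with \cite[\S2]{Ze}.
\end{example}

\begin{thebibliography}{CRR}

\bibitem[AS]{AS}
C.~Anzai and Y.~Sumino,
\emph{Algorithms to evaluate multiple sums for loop computations},
J. Math. Phys. \textbf{54} (2013), 033514; arXiv:1211.5204.

\bibitem[BZ]{BZ}
D.~M.~Bradley and X.~Zhou,
\emph{On Mordell--Tornheim sums and multiple zeta values},
Ann. Sci. Math. Qu\'ebec \textbf{34} (2010), 15--23; arXiv:1205.0037.

\bibitem[CRR]{CRR}
S.~Charlton, D.~Radchenko and D.~Rudenko,
\emph{Multiple polylogarithms and the Steinberg module},
arXiv:2505.02202.

\bibitem[GPZ]{GPZ}
L.~Guo, S.~Paycha and B.~Zhang,
\emph{Conical zeta values and their double subdivision relations},
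Adv. Math. \textbf{252} (2014), 343--381; arXiv:1301.3370.

\bibitem[IKZ]{IKZ}
K.~Ihara, M.~Kaneko and D.~Zagier,
\emph{Derivation and double shuffle relations for multiple zeta values},
Compos. Math. \textbf{142} (2006), 307--338.

\bibitem[MS]{MS}
P.~S.~Mehta and B.~Saha,
\emph{Multiple polylogarithms, a regularisation process and an admissible open
domain of convergence},
arXiv:2511.00889.

\bibitem[R]{R}
G.~Racinet,
\emph{Doubles m\'elanges des polylogarithmes multiples aux racines de
l'unit\'e},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 185--231.

\bibitem[Te]{Te}
T.~Terasoma,
\emph{Rational convex cones and cyclotomic multiple zeta values},
arXiv:math/0410306.

\bibitem[Ze]{Ze}
F.~Zerbini,
\emph{Single-valued multiple zeta values in genus 1 superstring amplitudes},
arXiv:1512.05689.

\end{thebibliography}

\end{document}
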